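\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}

\title{On Bott Vanishing for Moduli Spaces\\ of Points in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper proves Bott vanishing for the moduli spaces of stable weighted
points in a projective space of arbitrary dimension. A smooth projective
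variety $Y$ satisfies {\em Bott vanishing} if
\[ H^q(Y,\Omega_Y^p\otimes L)=0 \]
for all $q>0$, all $p\ge 0$ and all ample invertible sheaves $L$. Bott
\cite{bott} proved this for projective spaces. The extension to toric
varieties is due to Danilov and Steenbrink, with proofs in \cite{BC,BTLM}.
The property is a restrictive one. It forces a Fano variety to be rigid, and
it fails for quadrics of dimension at least $3$ and for all Grassmannians
other than projective spaces \cite{BTLM,snow}.

Totaro \cite{tot1} found the first non-toric Fano example, the quintic del
Pezzo surface. He later determined the Fano threefolds which satisfy Bott
vanishing, and suggested that such Fano varieties should have a combinatorial
classification in every dimension \cite{tot2}. The quintic del Pezzo surface
is a moduli space of five points on a line. Torres \cite{torres} proved Bott
vanishing, in characteristic zero, for every quotient
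$(\PP^1)^n/\!\!/PGL_2$ without strictly semistable points. His proof relies on
the description of the invariants of points on a line by graphs, and it left
open the corresponding question for the quotients
\[ Y_w=(\PP^{r-1})^n/\!\!/_{\!w}\,PGL_r,\qquad w=(w_1,\dots,w_n), \]
when $r\ge3$.

We answer this question in Theorem \ref{main}. {\em For all $r$ and $n$, and
all weights $w$ without strictly semistable points, $Y_w$ satisfies Bott
vanishing in characteristic zero and in every characteristic $\ell\ge n-1$.}
We make no claim in smaller characteristics.

The proof uses the Gelfand--MacPherson correspondence \cite{GM,kap}, which
presents $Y_w$ as the quotient of the Grassmannian $G(r,n)$ by a torus. Bott
vanishing fails on $G(r,n)$, but only for sheaves $\cO(k)$ with $k<n$. We
show that every ample sheaf on $Y_w$ comes from a linearization of some
$\cO(k)$ for which no proper subsum of the weights is divisible by $k$. The
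pigeonhole principle then gives $k\ge n$.

The paper is arranged as follows.
\medskip

{\em Sections 1, 2 and 3.} For any free quotient of a smooth projective
variety by a torus, we compare the cohomology of twisted forms on the variety
and on the quotient. The tools are an Euler sequence and the quantization
theorem of Teleman. We prove the case of that theorem which we need in every
characteristic.

{\em Sections 4 and 5.} We describe the ample sheaves on $Y_w$, prove the
inequality $k\ge n$, and deduce the vanishing theorem. We also compute the
numbers $h^0(Y_w,\Omega^p\otimes L)$ and show that strictly semistable points
have to be excluded.

{\em Section 6.} For all coprime $r$ and $n$ with $2\le r\le n-2$, we obtain a
Fano variety of dimension $(r-1)(n-r-1)$ which satisfies Bott vanishing and
has no vector fields.

{\em Section 7.} We express the Hodge components of any smooth ample
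hypersurface in $Y_w$ by means of a Jacobian ideal in the Pl\"ucker ring. This
carries over to $Y_w$ the theorems of Griffiths \cite{griff} for projective
spaces and of Batyrev and Cox \cite{BC} for toric varieties.

\section{Torus quotients and their Euler sequences}

We work over an algebraically closed field $K$. In Sections 1--3, $X$ is a
smooth projective variety of dimension $N$ with an action of a torus $T$ of
dimension $t$. We denote by $M$ the character group of $T$, and by $\cL$ an
ample $T$-linearized invertible sheaf on $X$. For a section $s$ of a positive
power of $\cL$, we write $X_s$ for the affine open set where $s\ne0$.

\begin{defi}
The {\em semistable locus} $U=U(\cL)$ is the union of the sets $X_s$ for
$s\in H^0(X,\cL^m)^T$ and $m>0$. Its quotient is
\[ \pi:U\to Y={\rm Proj}\bigoplus_{m\ge0}H^0(X,\cL^m)^T. \]
We call $\cL$ {\em regular} if $U$ is nonempty and every point of $U$ has
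trivial stabilizer group scheme.
\end{defi}

\begin{lem}
If $\cL$ is regular, then $\pi$ is a Zariski locally trivial principal
$T$-bundle. In particular, $Y$ is smooth of dimension $d=N-t$.
\end{lem}

\begin{proof}
Let $s$ be invariant, let $B=\bigoplus_{\mu\in M}B_\mu$ be the coordinate ring
of $X_s$, and let $x\in X_s$. All orbits in $X_s$ are isomorphic to $T$, so
they are closed. Restriction to the orbit of $x$ is therefore a surjection
$B\to K[M]$. Given a basis $\mu_1,\dots,\mu_t$ of $M$, we can thus find
$b_i\in B_{\mu_i}$ and $b_i'\in B_{-\mu_i}$ which do not vanish at $x$. After
inverting the invariant function $\prod b_ib_i'$, we have
$B=B_0[b_1^{\pm1},\dots,b_t^{\pm1}]$.
\end{proof}

For regular $\cL$, it follows that every $T$-linearized locally free sheaf on
$U$ has the form $\pi^*F$ for a unique locally free sheaf $F$ on $Y$, and that
\begin{equation}\label{invariants}
H^q(Y,F)=H^q(U,\pi^*F)^T.
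\end{equation}
The sheaf $\cL$ descends in this way to an ample sheaf $L$ on $Y$.

\begin{defi}
Let $\cE$ be the sheaf on $Y$ with $\pi^*\cE=\Omega^1_U$. The cotangent
sequence of $\pi$ descends to an exact sequence
\begin{equation}\label{euler}
0\to\Omega^1_Y\to\cE\to M\otimes_{\ZZ}\cO_Y\to0,
\end{equation}
which we call the {\em Euler sequence} of the quotient.
\end{defi}

\begin{rem}
When a smooth projective toric variety is written as a quotient of an open
subset of affine space, this construction gives the generalized Euler sequence
of \cite[Theorem 12.1]{BC}. There $\cE$ is a sum of invertible sheaves. Here
it need not split, and we will compute the cohomology of its exterior powers
on $X$.
\end{rem}

\section{Differential forms and the unstable locus}

We show in this section that removing the unstable locus does not change the
invariant cohomology of $\Omega^p_X\otimes\cL$. In characteristic zero this is
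a case of the quantization theorem of Teleman \cite{tel}; see also \cite{HL}
and \cite[\S3]{torres}. We follow Teleman's method, which for a torus works in
every characteristic. The local statement comes first.

\begin{lem}\label{local}
Let $B=\bigoplus_{i\in\ZZ}B_i$ be the coordinate ring of a smooth affine
variety of dimension $N$ with an action of $\Gm$, and let $I$ be the ideal
generated by the elements of negative degree. Let $P$ be a graded invertible
$B$-module, some positive tensor power of which is generated by a homogeneous
element of positive degree. Then all the local cohomology modules
$H^q_I(\Omega^p_B\otimes P)$ are concentrated in positive degrees.
\end{lem}

\begin{proof}
Let $z$ be a fixed point. Its maximal ideal $\mathfrak m$ contains $B_i$ for
all $i\ne0$. Choose homogeneous $u_1,\dots,u_N\in\mathfrak m$ which give a
basis of $\mathfrak m/\mathfrak m^2$, numbered so that $u_1,\dots,u_h$ are
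those of negative degree. Choose also a homogeneous $e\in P$ which generates
$P$ at $z$. The hypothesis on $P$ gives $\deg e>0$.

Put $I'=\langle u_1,\dots,u_h\rangle\subset I$. In the ring $B/I'$, the
quotients $\mathfrak m^j/\mathfrak m^{j+1}$ have no elements of negative
degree. Hence $I/I'$ lies in every power of $\mathfrak m$, and it vanishes
near $z$ by Krull's theorem. Consider now the three conditions
\begin{equation}\label{good}
du_1,\dots,du_N\ \hbox{is a basis of}\ \Omega^1_B,\qquad
e\ \hbox{generates}\ P,\qquad I=I'.
\end{equation}
They hold outside a closed invariant set which misses $z$. The ideal of this
set is homogeneous and is not contained in $\mathfrak m$. So it contains some
$b\in B_0$ with $b(z)\ne0$, and (\ref{good}) holds over $B[1/b]$.

The ring $B/I$ is nonnegatively graded. Thus a point $x$ of the zero set
${\bf V}(I)$ determines a fixed point $z$ by the homomorphism
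$B\to B/I\to(B/I)_0\stackrel{x}{\to}K$, and every element of $B_0$ has the
same value at $x$ and at $z$. It follows that finitely many of the open sets
$\{b\ne0\}$ constructed above cover ${\bf V}(I)$. Their intersections are
again obtained by inverting elements of degree zero. By excision and
Mayer--Vietoris, we may therefore assume that (\ref{good}) holds over $B$. We
may also assume that $I\neq B$.

Then $u_1,\dots,u_h$ is a regular sequence. So $H^q_I(B)=0$ for $q\ne h$, and
$H^h_I(B)$ has an exhaustive graded filtration with quotients
\[ (B/I)\,u_1^{-a_1}\cdots u_h^{-a_h},\qquad a_1,\dots,a_h\ge1. \]
All of its degrees are therefore at least $\eta=-\sum_{i\le h}\deg u_i$. The
module $\Omega^p_B\otimes P$ is free on the elements
$du_{i_1}\wedge\cdots\wedge du_{i_p}\otimes e$, whose degrees are at least
$-\eta+\deg e$. Since $\deg e>0$, the lemma follows.
\end{proof}

\begin{prop}\label{quant}
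For all $p$ and $q$, restriction gives an isomorphism
\[ H^q(X,\Omega^p_X\otimes\cL)^T\cong H^q(U,\Omega^p_U\otimes\cL)^T. \]
\end{prop}

\begin{proof}
We use the stratification of Kirwan \cite{kir}. Choose $m$ such that $\cL^m$
is very ample, and a basis $\{s_a\}$ of $H^0(X,\cL^m)$ in which $s_a$ has
weight $m\chi_a$, with $\chi_a\in M_{\bf Q}$. For $x\in X$, put
\[ \Delta(x)={\rm Conv}\{\chi_a:s_a(x)\ne0\}. \]
A suitable power of any invariant section is a linear combination of
invariant monomials in the $s_a$. Hence $x\in U$ exactly when
$0\in\Delta(x)$.

Fix a rational scalar product on $M_{\bf R}$, and let $\beta(x)$ be the point
of $\Delta(x)$ nearest to $0$. This function takes finitely many values, all
rational. For a nonzero value $\beta$, put $Z_\beta=\{x:\beta(x)=\beta\}$. Let
$\lambda:M\to\ZZ$ be a positive multiple of the scalar product with $\beta$,
regarded as a one-parameter subgroup of $T$, and put $c=\lambda(\beta)>0$.
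Then $x\in Z_\beta$ if and only if $\beta\in\Delta(x)$ and $\lambda\ge c$ on
$\Delta(x)$.

Call a monomial $g=s_{a_1}\cdots s_{a_j}$ {\em adapted to} $\beta$ if
$\lambda(\chi_{a_i})=c$ for all $i$ and the average of the $\chi_{a_i}$ is
$\beta$. Let $V_\beta$ be the union of the sets $X_g$ for adapted $g$. Then
$Z_\beta$ is the closed subset of $V_\beta$ where all $s_a$ with
$\lambda(\chi_a)<c$ vanish. Every other point $x$ of $V_\beta$ has
$|\beta(x)|<|\beta|$, because $\beta\in\Delta(x)$. If we list the nonzero
values $\beta_1,\beta_2,\dots$ in order of nondecreasing length, it follows
that the sets
\[ U\cup Z_{\beta_1}\cup\cdots\cup Z_{\beta_i}
  =U\cup V_{\beta_1}\cup\cdots\cup V_{\beta_i} \]
are open. By the exact sequence of local cohomology and excision, it suffices
to show that $\lambda$ has only positive weights on
$H^q_{Z_\beta}(V_\beta,\Omega^p_X\otimes\cL)$.

A product of adapted monomials is adapted. So Mayer--Vietoris allows us to
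replace $V_\beta$ by a single $X_g={\rm Spec}\,B$, graded by $\lambda$. Let
$s$ be one of the $j$ factors of $g$. The ring $B$ is generated by $s^j/g$, of
degree $0$, and by the functions $s_a/s$, of degrees $m(\lambda(\chi_a)-c)$.
Thus $Z_\beta\cap X_g$ is the zero set of the elements of negative degree.
Moreover, $\cL^m$ is generated on $X_g$ by $s$, which has degree $mc>0$. Lemma
\ref{local} now gives the result.
\end{proof}

\section{Descent of the vanishing property}

\begin{theo}\label{descent}
Let $\cL$ be regular, and let $L$ be its descent to $Y$. Then the following
are equivalent:
\begin{enumerate}
\item $H^q(X,\Omega^p_X\otimes\cL)^T=0$ for all $q>0$ and all $p$.
\item $H^q(Y,\Omega^p_Y\otimes L)=0$ for all $q>0$ and all $p$.
\end{enumerate}
When they hold, contraction with a generator of $\Lambda^t\,{\rm Lie}(T)$
gives surjections
\begin{equation}\label{contract}
\iota:H^0(X,\Omega_X^{p+t}\otimes\cL)^T\to H^0(Y,\Omega^p_Y\otimes L),
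\end{equation}
and
\begin{equation}\label{poincare}
\sum_p\dim H^0(X,\Omega^p_X\otimes\cL)^T\,y^p
=(1+y)^t\sum_p h^0(Y,\Omega^p_Y\otimes L)\,y^p.
\end{equation}
\end{theo}

\begin{proof}
Proposition \ref{quant} and (\ref{invariants}) give
\[ H^q(X,\Omega^a_X\otimes\cL)^T\cong H^q(Y,\Lambda^a\cE\otimes L). \]
By (\ref{euler}), the sheaf $\Lambda^a\cE$ has a decreasing filtration with
quotients
\[ F^j/F^{j+1}=\Omega^j_Y\otimes_{\ZZ}\Lambda^{a-j}M. \]
Hence (2) implies both (1) and (\ref{poincare}).

For the converse, take $a=p+t$. Since $\Lambda^iM=0$ for $i>t$, we have
$F^p=\Lambda^{p+t}\cE$, and we get an exact sequence
\[ 0\to F^{p+1}\to\Lambda^{p+t}\cE\stackrel{\iota}{\to}\Omega^p_Y\to0. \]
Suppose that for some $q\ge0$ we have $H^{q+1}(Y,\Omega^j_Y\otimes L)=0$ for
all $j$. This is certainly true for $q=d$. Then
$H^{q+1}(Y,F^{p+1}\otimes L)=0$, so that
\[ H^q(Y,\Lambda^{p+t}\cE\otimes L)\to H^q(Y,\Omega^p_Y\otimes L) \]
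is surjective for every $p$. If (1) holds, descending induction on $q$ proves
(2), and the last step $q=0$ gives the surjectivity of (\ref{contract}).
\end{proof}

\begin{rem}
For quotients of smooth affine varieties by tori in characteristic zero, the
vanishing in (2) was proved by Torres \cite{torres}. The implication
(1) $\Rightarrow$ (2) is false for nonabelian groups, since $G(r,n)$ is a
quotient of the projective space of $r\times n$ matrices by $PGL_r$.
\end{rem}

\section{Ample sheaves on torus quotients of Grassmannians}

From now on, $X=G(r,n)$ is the Grassmannian of $r$-dimensional subspaces of
$K^n$, where $0<r<n$, and $T=\Gm^n/\Gm$. Let $S$ be the Pl\"ucker ring of $X$.
It is generated by the coordinates $p_I$, where $I\subset\{1,\dots,n\}$ has
$r$ elements. We grade $S$ by $\ZZ^n$, giving $p_I$ the degree
$\epsilon_I=\sum_{i\in I}\epsilon_i$, where $\epsilon_1,\dots,\epsilon_n$ is
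the standard basis. We let $\Gm^n$ act so that this is the weight of $p_I$.

\begin{defi}
Let $\Gamma$ be the lattice of all $w\in\ZZ^n$ for which
\[ k=k(w)=(w_1+\cdots+w_n)/r \]
is an integer. For $w\in\Gamma$, we denote by $\cL_w$ the sheaf $\cO_X(k)$
with the $T$-linearization in which the rational section $p_I^k$ has weight
$k\epsilon_I-w$. If $k>0$, we put
\[ U_w=U(\cL_w),\qquad Y_w={\rm Proj}\bigoplus_{m\ge0}S_{mw}. \]
\end{defi}

The group ${\rm Pic}(X)$ is generated by $\cO_X(1)$, and two linearizations of
a sheaf differ by a character. So $w\mapsto\cL_w$ identifies $\Gamma$ with the
group of $T$-linearized invertible sheaves on $X$. Since $S_{mw}$ is spanned
by monomials, we have
\begin{equation}\label{ss}
x\in U_w\iff w/k\in{\rm Conv}\{\epsilon_I:p_I(x)\ne0\}.
\end{equation}
The convex hull of all the $\epsilon_I$ is the hypersimplex
$\{a\in[0,1]^n:\sum a_i=r\}$.

\begin{defi}
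We call $w\in\Gamma$ {\em generic} if $0<w_i<k$ for all $i$, and if
$\sum_{i\in A}w_i$ is not divisible by $k$ for any nonempty proper subset $A$
of $\{1,\dots,n\}$.
\end{defi}

\begin{prop}\label{generic}
Suppose that $k(w)>0$. Then $\cL_w$ is regular if and only if $w$ is generic.
\end{prop}

\begin{proof}
Let $w$ be generic. By (\ref{ss}), $U_w$ contains every point at which no
Pl\"ucker coordinate vanishes. Take any $x\in U_w$, and choose $I$ with
$p_I(x)\ne0$. The chart $p_I\ne0$ is an affine space with coordinates $z_{ij}$
of weights $\epsilon_j-\epsilon_i$, where $i\in I$ and $j\notin I$. Form the
graph on $\{1,\dots,n\}$ with an edge $ij$ whenever $z_{ij}(x)\ne0$. The
stabilizer scheme of $x$ in $\Gm^n$ is defined by the equations $t_i=t_j$ for
these edges. So the stabilizer in $T$ is trivial if the graph is connected.

Suppose that the graph has a component $A$ with nonempty complement $A'$. Then
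the subspace $x$ is a direct sum $x_A\oplus x_{A'}$, with $x_A\subset K^A$ and
$x_{A'}\subset K^{A'}$. Every $J$ with $p_J(x)\ne0$ satisfies
$|J\cap A|=\dim x_A$. Thus (\ref{ss}) gives $\sum_{i\in A}w_i=k\dim x_A$,
which is impossible.

Conversely, let $\cL_w$ be regular. Since $U_w$ is nonempty, we have
$0\le w_i\le k$. Suppose that $\sum_{i\in A}w_i=jk$ for an integer $j$ and a
nonempty proper subset $A$. Then $0\le j\le|A|$ and $0\le r-j\le|A'|$. Choose
general subspaces $x_A\subset K^A$ and $x_{A'}\subset K^{A'}$ of dimensions
$j$ and $r-j$. For $x=x_A\oplus x_{A'}$, the polytope in (\ref{ss}) is a
product of two hypersimplices, and it contains $w/k$. So $x\in U_w$. But $x$
is fixed by the one-parameter subgroup which scales $K^A$, a contradiction.
Taking $|A|=1$, we also see that $w_i\ne0,k$.
\end{proof}

For generic $w$, the variety $Y_w$ is therefore smooth of dimension
\[ d=r(n-r)-(n-1)=(r-1)(n-r-1). \]
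We write $L_w$ for the descent of $\cL_w$ to $Y_w$.

\begin{rem}\label{points}
Let $r\ge2$, and let $w_1,\dots,w_n$ be positive integers. After multiplying
them by $r$, we may assume that $w\in\Gamma$. The first fundamental theorem of
invariant theory gives
\[ S_{mw}=H^0\bigl((\PP^{r-1})^n,\cO(mw_1,\dots,mw_n)\bigr)^{SL_r}. \]
So $Y_w$ is the moduli space of $n$ points in $\PP^{r-1}$ with weights $w_i$.
This is the Gelfand--MacPherson correspondence \cite{GM,kap}.

A configuration is semistable when the points in any subspace
$0\ne W\subsetneq K^r$ have total weight at most $k\dim W$. It is stable when
these inequalities are strict \cite[Chapter 11]{dolg}. For generic $w$,
equality cannot occur. If $Y_w$ is nonempty and $w$ is not generic, then the
point $x_A\oplus x_{A'}$ in the proof above gives a strictly semistable
configuration. Thus the varieties $Y_w$ with $w$ generic are exactly the
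nonempty quotients of $(\PP^{r-1})^n$ without strictly semistable points.
\end{rem}

The following observation is the main point of the proof.

\begin{lem}\label{pigeon}
If $w$ is generic, then $k(w)\ge n$.
\end{lem}

\begin{proof}
Consider the $n$ integers
\[ 0,\quad w_1,\quad w_1+w_2,\quad\dots,\quad w_1+\cdots+w_{n-1}. \]
Up to sign, the difference of two of them is the sum of the $w_i$ over a
nonempty proper subset. So they are distinct modulo $k$.
\end{proof}

To apply this lemma to all ample sheaves on $Y_w$, we need to lift them to
regular sheaves on $X$. This takes some care, because $X\setminus U_w$ may
contain divisors. The argument is a variant of \cite[Converse 1.12]{GIT}.

\begin{prop}\label{ample}
Let $w$ be generic, and assume that $d>0$. For every ample invertible sheaf
$L$ on $Y_w$, there is a generic $v\in\Gamma$ such that $U_v=U_w$ and
$L\cong L_v$.
\end{prop}

\begin{proof}
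Write $U=U_w$, $Y=Y_w$ and $L=\cO_Y(D)$. Let $\overline D$ be the invariant
divisor on $X$ obtained by closing up the components of $\pi^*D$. Let $F$ be
the sum, possibly empty, of the prime divisors contained in $X\setminus U$.
These are also invariant.

Choose $m$ such that $L^m$ is very ample, and let $a_0,\dots,a_s$ be a basis
of its sections. For a large integer $e$, put $\cL=\cO_X(\overline D+eF)$,
with its natural linearization. Then each $\pi^*a_i$ extends to an invariant
section $b_i$ of $\cL^m$ which vanishes along $F$. Since $d>0$, there are at
least two independent sections $b_i$. As ${\rm Pic}(X)=\ZZ$, this shows that
$\cL$ is ample. Thus $\cL=\cL_v$ for some $v$ with $k(v)>0$.

The set $X_{b_i}\cap U=\pi^{-1}(Y_{a_i})$ is affine, and its complement in the
smooth affine variety $X_{b_i}$ has codimension at least $2$. The two sets
then have the same coordinate ring, so they are equal. Hence
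$U=\bigcup_iX_{b_i}$. This means that $U$ is contained in $U_v$ and is the
inverse image of an open subset of $Y_v$. That open subset is the quotient of
$U$, which is $Y$. Since $Y$ is complete and $Y_v$ is irreducible, we get
$Y_v=Y$ and $U_v=U$.

In particular $\cL_v$ is regular, so $v$ is generic by Proposition
\ref{generic}. By construction, $\cL_v$ descends to $L$.
\end{proof}

\section{The vanishing theorem}

In this section, the characteristic of $K$ is either zero or a prime
$\ell\ge n-1$. The next result is well known in characteristic zero, where
Snow \cite{snow} has more precise statements.

\begin{prop}\label{grass}
If $k\ge n$, then $H^q(X,\Omega^p_X(k))=0$ for all $q>0$ and all $p$.
\end{prop}

\begin{proof}
Let $\cR$ and $\cQ$ be the tautological subbundle and quotient bundle, so that
$\Omega^1_X=\cR\otimes\cQ^*$ and $\cO_X(1)=\det\cR^*$. For a nonincreasing
sequence of integers $a=(a_1,\dots,a_s)$, let ${\bf S}_a$ be the Schur (or
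induced) module of $GL_s$ with highest weight $a$. We use two standard facts.
\begin{enumerate}
\item ${\bf S}_a$ is irreducible in characteristic zero, and also in
characteristic $\ell$ when $a_1-a_s+s-1\le\ell$ \cite[II.5.6]{jan}.
\item If $a=(a_1,\dots,a_r)$ and $b=(b_1,\dots,b_{n-r})$ satisfy $a_r\ge b_1$,
then ${\bf S}_a\cR^*\otimes{\bf S}_b\cQ^*$ has no higher cohomology. This is
Kempf's vanishing theorem \cite[II.4.5 and II.4.6]{jan}.
\end{enumerate}
The sheaf
\[ \Omega^p_X(k)=\Lambda^p(\cR\otimes\cQ^*)\otimes(\det\cR^*)^k \]
is obtained from the pair $(\cR^*,\cQ^*)$ by a representation of
$GL_r\times GL_{n-r}$. Every weight $(a,b)$ of this representation satisfies
\[ k-(n-r)\le a_i\le k,\qquad 0\le b_j\le r. \]
Let $(a,b)$ be the highest weight of a composition factor. Then
\[ a_1-a_r+r-1\le n-1,\qquad b_1-b_{n-r}+(n-r)-1\le n-1, \]
so the factor is ${\bf S}_a\otimes{\bf S}_b$ by (1). Since $k\ge n$, we also
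have $a_r\ge r\ge b_1$. By (2), the sheaf $\Omega^p_X(k)$ thus has a
filtration whose quotients have no higher cohomology.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Assume that $K$ has characteristic zero or characteristic at least $n-1$, and
let $w$ be generic. Then for every ample invertible sheaf $L$ on $Y_w$, we
have
\[ H^q(Y_w,\Omega^p_{Y_w}\otimes L)=0\qquad\hbox{for all $q>0$ and $p\ge0$.} \]
In other words, every quotient $(\PP^{r-1})^n/\!\!/PGL_r$ without strictly
semistable points satisfies Bott vanishing.
\end{theo}

\begin{proof}
We may assume that $d>0$. By Proposition \ref{ample}, we have $Y_w=Y_v$ and
$L=L_v$ for a generic $v$. Lemma \ref{pigeon} gives $k(v)\ge n$. By
Proposition \ref{grass}, the sheaves $\Omega^p_X\otimes\cL_v$ have no higher
cohomology, and Theorem \ref{descent} applies. The last statement follows from
Remark \ref{points}.
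\end{proof}

For the rest of the paper, we take $K=\CC$. Theorem \ref{descent} also
computes the spaces of sections.

\begin{coro}
If $w$ is generic and $k=k(w)$, then
\[ (1+y)^{n-1}\sum_{p=0}^d h^0(Y_w,\Omega^p_{Y_w}\otimes L_w)\,y^p \]
is the coefficient of $x_1^{w_1}\cdots x_n^{w_n}$ in
\begin{equation}\label{HL}
\sum_{|I|=r}\ \prod_{i\in I}x_i^k\prod_{i\in I,\ j\notin I}
\frac{x_i+yx_j}{x_i-x_j}.
\end{equation}
\end{coro}

\begin{proof}
At the fixed point in the chart $p_I\ne0$, the cotangent space has weights
$\epsilon_j-\epsilon_i$, and the generator $p_I^k$ of $\cO_X(k)$ has degree
$k\epsilon_I$. By the fixed point formula \cite{AB}, the sum (\ref{HL}) is the
character of $\sum_p\chi(X,\Omega^p_X(k))\,y^p$. Now use Lemma \ref{pigeon},
Proposition \ref{grass} and (\ref{poincare}).
\end{proof}

\begin{rem}
The sum (\ref{HL}) is the Hall--Littlewood polynomial $P_{(k^r)}(x;-y)$; see
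\cite[III.2]{mac}. By Proposition \ref{ample}, the corollary covers every
ample sheaf on $Y_w$.
\end{rem}

\begin{exam}
Theorem \ref{main} does not extend to nongeneric weights, even with reflexive
differentials. For $r=2$, $n=6$ and $w=(1,\dots,1)$, the quotient is the Segre
cubic $Y\subset\PP^4$, a threefold with ten nodes. The exact sequence
\[ 0\to\cO_Y(-2)\to\Omega^1_{\PP^4}(1)|_Y\to\Omega^1_Y(1)\to0 \]
shows that $\Omega^1_Y$ has depth at least $2$ at the nodes, so it is
reflexive. The middle term has no $H^3$, because
$H^3(\Omega^1_{\PP^4}(1))=H^4(\Omega^1_{\PP^4}(-2))=0$. Hence
$H^2(Y,\Omega^1_Y(1))$ maps onto $H^3(Y,\cO_Y(-2))=\CC$.
\end{exam}

\section{Fano varieties satisfying Bott vanishing}

Put $\kappa=(r,\dots,r)\in\Gamma$, so that $k(\kappa)=n$. On the chart
$p_I\ne0$, the form $\bigwedge dz_{ij}$ has weight $\kappa-n\epsilon_I$. Since
$\Omega^N_X\cong\cO_X(-n)$, this gives an isomorphism of linearized sheaves
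\begin{equation}\label{canonical}
\Omega^N_X\cong\cL_{-\kappa}.
\end{equation}
By (\ref{euler}), this sheaf descends to the canonical sheaf of $Y_w$ for
every generic $w$. We write $\cT$ for the tangent sheaf.

\begin{theo}
Let $2\le r\le n-2$ and $\gcd(r,n)=1$. Then $Y=Y_\kappa$ is a smooth Fano
variety of dimension $(r-1)(n-r-1)$ and Picard number $n$ which satisfies Bott
vanishing. We have $H^q(Y,\Lambda^p\cT_Y)=0$ for all $q>0$ and all $p$.
Moreover, $H^0(Y,\cT_Y)=0$, so that $Y$ is not toric.
\end{theo}

\begin{proof}
Since $r$ and $n$ are coprime, $\kappa$ is generic. The anticanonical sheaf of
$Y$ is the ample sheaf $L_\kappa$, and
$\Lambda^p\cT_Y=\Omega^{d-p}_Y\otimes L_\kappa$. So the assertions about
higher cohomology follow from Theorem \ref{main}.

We claim that $X\setminus U_\kappa$ contains no divisor. By (\ref{ss}), such a
divisor would be one of the irreducible divisors $p_I=0$. Both $I$ and its
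complement have at least two elements, so there is a cyclic order on
$\{1,\dots,n\}$ in which $I$ is not an interval. The product of the $p_J$ over
the $n$ intervals $J$ of length $r$ lies in $S_\kappa$, and it does not vanish
identically on $p_I=0$. This proves the claim.

It follows that ${\rm Pic}(Y)\cong\Gamma$, which has rank $n$. It also follows
that
\[ H^0(Y,\cE^*)=H^0(X,\cT_X)^T=(\mathfrak{pgl}_n)^T={\rm Lie}(T). \]
Since $H^1(Y,\cO_Y)=0$, the dual of (\ref{euler}) now gives $H^0(Y,\cT_Y)=0$.
\end{proof}

\begin{rem}
The cases $r=2$ and $r=n-2$ give the Fano varieties of \cite{torres}, one in
each even dimension $d$, with Picard number $d+3$. For $3\le r\le n-3$ the
Picard number is less than $d+3$, so our varieties are not products of these.

The number of examples in a given dimension is unbounded. Indeed, if $i+j$ is
odd, then $r=2^i+1$ and $n-r=2^j+1$ are coprime. This gives $s+1$ examples of
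dimension $2^{2s+1}$, with distinct Picard numbers.
\end{rem}

\section{The Jacobian ring of an ample hypersurface}

Let $w$ be generic, let $Y=Y_w$ have dimension $d>0$, and let $D\subset Y$ be
a smooth ample hypersurface. By Proposition \ref{ample}, we may change $w$
without changing $Y$, so that $D$ is the zero scheme of some $f\in S_w$.

\begin{defi}
Let $\partial_{ij}$, for $1\le i,j\le n$, be the derivations of $S$ given by
the elementary matrices in $\mathfrak{gl}_n$. The {\em Jacobian ideal}
$J(f)\subset S$ is generated by the $\partial_{ij}f$, and the {\em Jacobian
ring} is $R(f)=S/J(f)$.
\end{defi}

The ideal $J(f)$ is $\ZZ^n$-graded. It contains $f$, because
$\partial_{ii}f=w_if$.

\begin{theo}\label{jacobian}
For $0\le p\le d$, there is an isomorphism
\[ Gr^p_F\,H^d(Y\setminus D,\CC)\cong R(f)_{(d-p+1)w-\kappa}. \]
\end{theo}

\begin{proof}
We follow the proof of the toric case in \cite[\S10]{BC}. Put $m=d-p$ and
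$k=k(w)$. By \cite{del}, the left side is $H^m(Y,\Omega^p_Y(\log D))$. For
$m=0$ this equals $S_{w-\kappa}$, by (\ref{canonical}) and Proposition
\ref{quant}. The ideal $J(f)$ is zero in this degree, since it is generated by
sections of $\cO_X(k)$ and $k-n<k$.

Now let $m>0$. A smooth divisor gives the exact sequence
\[ 0\to\Omega^p_Y(\log D)\to\Omega^p_Y(D)\to
\frac{\Omega_Y^{p+1}(2D)}{\Omega_Y^{p+1}(D)}\to\cdots\to
\frac{\Omega^d_Y((m+1)D)}{\Omega^d_Y(mD)}\to0, \]
in which the maps after the inclusion are exterior derivatives. This is a
local statement; see \cite[Proposition 10.1]{BC}. By Theorem \ref{main}, no
sheaf $\Omega^a_Y(bD)$ with $b>0$ has higher cohomology. Hence
\begin{equation}\label{poles}
H^m(Y,\Omega^p_Y(\log D))\cong
\frac{H^0(Y,\Omega^d_Y((m+1)D))}
{H^0(Y,\Omega^d_Y(mD))+dH^0(Y,\Omega^{d-1}_Y(mD))}.
\end{equation}

Let $\overline D$ be the divisor of $f$ on $X$. We apply the contraction
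(\ref{contract}) to the powers of $\cL_w\cong\cO_X(\overline D)$. It is
surjective, and it is bijective on forms of top degree. By Cartan's formula,
it commutes up to sign with the exterior derivative on invariant forms. So
(\ref{poles}) is the $T$-invariant part of
\begin{equation}\label{upstairs}
\frac{H^0(X,\Omega^N_X((m+1)\overline D))}
{H^0(X,\Omega^N_X(m\overline D))+dH^0(X,\Omega^{N-1}_X(m\overline D))}.
\end{equation}

Let $\omega$ be a generator of $\Omega^N_X(n)$. The numerator of
(\ref{upstairs}) consists of the forms $A\omega/f^{m+1}$ with
$A\in H^0(X,\cO_X((m+1)k-n))$. The invariant ones are those with
$A\in S_{(m+1)w-\kappa}$. The first term of the denominator corresponds to the
multiples of $f$.

For the second term, we have $\Omega^{N-1}_X(m\overline D)\cong\cT_X(mk-n)$,
and $mk-n\ge0$ by Lemma \ref{pigeon}. By the Borel--Weil theorem, the sections
of this sheaf form an irreducible $GL_n$-module. The nonzero map
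\[ \mathfrak{gl}_n\otimes H^0(X,\cO_X(mk-n))\to H^0(X,\cT_X(mk-n)) \]
is therefore surjective. So $H^0(X,\Omega^{N-1}_X(m\overline D))$ is spanned
by the contractions of the forms $B\omega/f^m$ with the vector fields
$\partial_{ij}$, where $B\in H^0(X,\cO_X(mk-n))$. The exterior derivative of
such a contraction is the Lie derivative of $B\omega/f^m$. Since
$\mathfrak{gl}_n$ acts on $\omega$ by scalars, it equals
\[ -m\,\frac{B\,\partial_{ij}f}{f^{m+1}}\,\omega
\qquad\hbox{modulo }H^0(X,\Omega^N_X(m\overline D)). \]
Thus the denominator of (\ref{upstairs}) consists of the forms with
$A\in J(f)$. Taking $T$-invariants proves the theorem.
\end{proof}

Let $H^{d-1}_{\rm van}(D)$ be the kernel of the Gysin map
$H^{d-1}(D,\CC)\to H^{d+1}(Y,\CC)$.

\begin{coro}
For $0\le p\le d-1$, the residue gives a surjection
\[ R(f)_{(d-p)w-\kappa}\to H^{p,d-1-p}_{\rm van}(D), \]
which is an isomorphism if $p\ne d/2-1$.
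\end{coro}

\begin{proof}
Apply $Gr_F^{p+1}$ to the exact sequence of mixed Hodge structures
\[ H^d(Y)\to H^d(Y\setminus D)\to H^{d-1}_{\rm van}(D)(-1)\to0 \]
and use Theorem \ref{jacobian}. By \cite{kir}, the ring $H^*(Y,\CC)$ is a
quotient of $H^*_T(X,\CC)$, which is generated by Chern classes of equivariant
bundles. So $Gr_F^{p+1}H^d(Y)=0$ unless $p+1=d/2$.
\end{proof}

\begin{rem}
Jacobian rings of hypersurfaces in the Grassmannian itself are studied in
\cite{FM,HY}. There, hypersurfaces of low degree need separate treatment,
because Bott vanishing fails. On $Y_w$, Lemma \ref{pigeon} shows that these
degrees never occur, so Theorem \ref{jacobian} holds for every ample class.
\end{rem}

\end{document}
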